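\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cint}{\operatorname{int}C}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\set}[2]{\{#1\mid #2\}}

\begin{document}
\title[An elementary proof of the Collatz-Wielandt theorem]{An elementary proof of the Collatz-Wielandt theorem for order-preserving homogeneous maps on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akian, Gaubert and Nussbaum proved that the spectral radius of an
order-preserving homogeneous self-map of a normal cone with non-empty
interior is the infimum of its super-eigenvalues in the interior, and
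that it is an eigenvalue when it exceeds the cone essential spectral
radius. We give a short proof of both statements, which relies on
monotone iteration and uses neither Hilbert's projective metric nor
any fixed point theorem. The proof also shows that their assumption of
uniform continuity on bounded sets can be replaced by continuity.
\end{abstract}
\maketitle

\section{Introduction}
Order-preserving homogeneous maps on cones play the role of
nonnegative matrices in non-linear problems from population dynamics,
optimal control and game theory; see~\cite{LN}.
The long-run behavior of such a map $f:C\to C$ is measured by its
\emph{cone spectral radius}
\[
r_C(f):=\sup_{x\in C}\,\limsup_{k\to\infty}\|f^k(x)\|^{1/k}\enspace .
\]
An eigenvector of $f$ in $C$ gives a lower bound for this number. When
$C$ is normal, a \emph{super-eigenvector} in the interior of $C$,
that is, a solution $u\in\Cint$ of $f(u)\leq\lambda u$, gives an upper
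bound. The best upper bound of this kind is the
\emph{Collatz-Wielandt number}
\[
\cw_C(f):=\inf\set{\lambda>0}{\exists u\in\Cint,\; f(u)\leq\lambda u}\enspace .
\]
We shall prove the following result, in which $\rho_C(f)$ denotes the
cone essential spectral radius, defined in Section~\ref{sec-prelim}.

\begin{theorem}[Collatz-Wielandt theorem]\label{th-main}
Suppose that $C$ is a normal cone with non-empty interior in a Banach
space, and that $f:C\to C$ is continuous, homogeneous and
order-preserving. Then
\begin{equation}\label{e-cw}
r_C(f)=\cw_C(f)\enspace .
\end{equation}
If moreover $\rho_C(f)<r_C(f)$, then
\begin{equation}\label{e-max}
r_C(f)=\max\set{\mu\geq0}{\exists v\in C\setminus\{0\},\; f(v)=\mu v}\enspace .
\end{equation}
\end{theorem}

For maps that are uniformly continuous on bounded sets, this is the main
theorem of Akian, Gaubert and Nussbaum~\cite[Th.~1.1]{AGN}. Their proof
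perturbs $f$ so that, once normalized, it contracts Hilbert's
projective metric on bounded sets. The contraction principle and a
completeness theorem for this metric yield eigenvectors of the
perturbed maps. The perturbation is then removed by means of a
non-linear Fredholm-type property, which is where uniform continuity
enters. The equality of $r_C(f)$ with Bonsall's spectral radius,
from~\cite{MPN02}, is also needed.

The present proof has two steps, and uses none of these tools. For~\eqref{e-cw}, we iterate the map
$x\mapsto f(x)+\varepsilon u$ from $0$ and stop after finitely many
steps: a super-eigenvector is all that is required, so no equation has
to be solved. For~\eqref{e-max}, we move these super-eigenvectors
forward along their orbits. This preserves the inequalities they
satisfy, and it makes them relatively compact.

The case $C=\R_+^n$ of Theorem~\ref{th-main} goes back to
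Nussbaum~\cite{Nus86}. For self-maps of the interior of a cone,
Collatz-Wielandt formulas were obtained by Gaubert and
Vigeral~\cite{GV} in finite dimension, and by Lemmens, Lins, Nussbaum
and Wortel~\cite[\S4]{LLNW}, who work with approximate eigenvectors.
Here $f$ may send the interior into the boundary.
Thieme~\cite{Thi14} removed the normality assumption for compact
perturbations of positive linear maps, and in~\cite{Thi13} he studied
maps with a compact iterate, again by approximation.
Zhang and Zhao~\cite[\S2]{ZZ} record~\eqref{e-cw} for
subadditive maps, referring to~\cite{Thi24}.
Mallet-Paret and Nussbaum~\cite[Th.~3.1]{MPN02} showed by
degree-theoretic methods that, on any closed convex pointed cone, the inequality
$\rho_C(f)<r_C(f)$ provides an eigenvector of some iterate of $f$.
We are not aware of an earlier proof of Theorem~\ref{th-main} under
continuity alone.

Several of our ingredients are classical. The
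estimate~\eqref{e-concave} is of the kind used for concave operators by
Krasnosel'ski\u{\i}~\cite{Kra}. The same iteration appears
in~\cite[Lemma~2.2]{ZZ}, for $C=\R_+^n$, where it is bounded with the
help of~\eqref{e-cw}; we bound it directly and deduce~\eqref{e-cw}.
Lemma~\ref{lem-compact} adapts the compactness argument
of~\cite[Lemma~5.3]{AGN}, which is credited there to~\cite{Nus85}.
The passage from a monotone relatively compact orbit to a fixed point is
standard, and is used for instance in~\cite[Th.~5.1]{AGN}.
No result from these works is assumed below.

Section~\ref{sec-prelim} contains the definitions and the easy
inequality in~\eqref{e-cw}. Super-eigenvectors are constructed in
Section~\ref{sec-super}, and eigenvectors in Section~\ref{sec-eigen}.

\section{Preliminaries on cones and measures of noncompactness}\label{sec-prelim}
Throughout, $X\neq\{0\}$ is a real Banach space and $C\subset X$ is a
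closed convex cone with $C\cap(-C)=\{0\}$ and $\Cint\neq\emptyset$.
We write $x\leq y$ when $y-x\in C$. The cone is \emph{normal}: there is
$M>0$ such that $0\leq x\leq y$ implies $\|x\|\leq M\|y\|$.
Note that $0\notin\Cint$ and $\Cint+C\subset\Cint$.
If $u\in\Cint$, then $x\leq u$ for all $x$ of small enough norm, so
every bounded set is majorized by a positive multiple of $u$.

The map $f:C\to C$ is continuous, \emph{homogeneous}
($f(tx)=tf(x)$ for $t>0$, which forces $f(0)=0$) and
\emph{order-preserving} ($0\leq x\leq y$ implies $f(x)\leq f(y)$).
By the previous observation and normality, $f$ sends bounded sets to
bounded sets. Clearly $r_C(tf)=t\,r_C(f)$ for $t>0$.

As in~\cite[\S3]{AGN}, we fix a homogeneous generalized measure of
noncompactness $\nu$, for example that of Kuratowski. We use only the
following properties of $\nu$. It assigns a number $\nu(A)\in[0,\infty)$ to
each bounded set $A\subset X$, it vanishes exactly on the relatively
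compact sets, it is nondecreasing for inclusion, and
\[
\nu(A+A')\leq\nu(A)+\nu(A')\enspace,\qquad
\nu(tA)=t\,\nu(A)\quad(t>0)\enspace .
\]
Let $\nu_C(f^n)$ be the infimum of the $c>0$ such that
$\nu(f^n(A))\leq c\,\nu(A)$ for all bounded $A\subset C$. The
\emph{cone essential spectral radius} of $f$ is
\[
\rho_C(f):=\inf_{n\geq1}\nu_C(f^n)^{1/n}\enspace .
\]

The next lemma is well known (compare~\cite[Lemma~7.3]{AGN}).
With $n=1$, it gives $r_C(f)\leq\cw_C(f)<\infty$.

\begin{lemma}\label{lem-easy}
If $f^n(u)\leq\lambda^n u$ for some $u\in\Cint$, $n\geq1$ and
$\lambda>0$, then $r_C(f)\leq\lambda$.
\end{lemma}
\begin{proof}
Given $x\in C$, take $b>0$ with $x\leq bu$. For $j\geq0$ and
$0\leq i<n$, we have $0\leq f^{jn+i}(x)\leq b\lambda^{jn}f^i(u)$.
By normality, $\|f^k(x)\|=O(\lambda^k)$.
\end{proof}

\section{Existence of super-eigenvectors in the interior of the cone}\label{sec-super}
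The following theorem supplies the reverse inequality
$\cw_C(f)\leq r_C(f)$.

\begin{theorem}\label{th-super}
For every $\lambda>r_C(f)$, there exists $x\in\Cint$ such that
$f(x)\leq\lambda x$.
\end{theorem}
\begin{proof}
Dividing $f$ by $\lambda$, we may suppose that $r_C(f)<\lambda=1$. Fix
$u\in\Cint$. Since $f^k(u)\to0$, there is $n\geq1$ with
$u-f^n(u)\in\Cint$. Consider the order-preserving map
\[
g:C\to C\enspace,\qquad g(x):=f(x)+\varepsilon u\enspace .
\]
As $f$ is continuous, $g^n(u)\to f^n(u)$ when $\varepsilon\to0^+$, so we
can fix $\varepsilon\in(0,1)$ such that $g^n(u)\leq u$.
Put $x_k:=g^k(0)$. This sequence is nondecreasing because
$x_0=0\leq x_1$, and therefore
\[
x_k\leq g^{kn}(0)\leq g^{kn}(u)\leq u\qquad\text{for all }k\geq0\enspace .
\]

Let $\theta:=1-\varepsilon$. We show by induction that
\begin{equation}\label{e-concave}
x_k\geq(1-\theta^k)\,x_{k+1}\enspace .
\end{equation}
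For $k=0$ both sides vanish. If~\eqref{e-concave} holds for $k$, then,
applying $g$ and using $u\geq x_{k+2}$, we get
\[
x_{k+1}\geq(1-\theta^k)f(x_{k+1})+\varepsilon u
=(1-\theta^k)\,x_{k+2}+\theta^k\varepsilon u
\geq(1-\theta^{k+1})\,x_{k+2}\enspace .
\]

Now choose $k\geq1$ with $\theta^k\leq\varepsilon$.
By~\eqref{e-concave},
\[
f(x_k)+\varepsilon u=x_{k+1}\leq x_k+\theta^k x_{k+1}\leq x_k+\varepsilon u\enspace .
\]
Thus $f(x_k)\leq x_k$, and $x_k\in\Cint$ since $x_k\geq\varepsilon u$.
\end{proof}

\begin{remark}
Continuity cannot be omitted. On $\R_+^2$, let $f(s,t)=(s,0)$ if
$t>0$, and $f(s,0)=(0,0)$. This map is homogeneous and order-preserving,
and $f^2=0$, whereas $\cw_{\R^2_+}(f)=1$.
\end{remark}

\section{Existence of eigenvectors in the closed cone}\label{sec-eigen}
Let $B:=\set{x\in C}{\|x\|\leq1}$. In the spirit of~\cite{MPN10}, we
impose a compactness condition only on the sets $f^n(B)$.

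\begin{theorem}\label{th-eigen}
Suppose that $r:=r_C(f)>0$ and that
\begin{equation}\label{e-K}
\inf_{n\geq1}r^{-n}\,\nu(f^n(B))=0\enspace .
\end{equation}
Then $f(v)=rv$ for some $v\in C\setminus\{0\}$.
\end{theorem}

The proof consists of two applications of the following lemma.

\begin{lemma}\label{lem-compact}
Suppose that $\inf_{n\geq1}\nu(f^n(B))=0$, and let $(y_k)_{k\geq1}$ be a
bounded sequence in $C$ such that
\begin{equation}\label{e-almost}
f(y_k)\leq(1+1/k)\,y_k\qquad\text{for all }k\geq1\enspace .
\end{equation}
Then the sequence $(f^k(y_k))_{k\geq1}$ has a convergent subsequence.
\end{lemma}
\begin{proof}
For $0\leq j\leq k$, we have $0\leq f^j(y_k)\leq(1+1/k)^jy_k\leq3y_k$.
By normality, all these vectors lie in $RB$ for some $R>0$. In
particular, $S:=\set{f^k(y_k)}{k\geq1}$ is bounded. Fix $n\geq1$. For
$k\geq n$,
\[
f^k(y_k)=f^n\big(f^{k-n}(y_k)\big)\in R\,f^n(B)\enspace .
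\]
Since $0\in f^n(B)$, it follows that $S\subset F+R\,f^n(B)$, where $F$ is
the finite set $\{0\}\cup\set{f^k(y_k)}{1\leq k<n}$. Hence
$\nu(S)\leq R\,\nu(f^n(B))$. As $n$ is arbitrary, $\nu(S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-eigen}]
Dividing $f$ by $r$, we may suppose that $r=1$. The set
\[
D:=\set{x\in C}{\|f^j(x)\|\geq1\text{ for all }j\geq0}
\]
is closed, is mapped into itself by $f$, and does not contain $0$.

For each $k\geq1$, Theorem~\ref{th-super} gives $u_k\in\Cint$ with
$f(u_k)\leq(1+1/k)u_k$. The number
$\delta_k:=\inf_{j\geq0}\|f^j(u_k)\|$ is positive. Otherwise we would have
$f^n(u_k)\leq u_k/2$ for some $n\geq1$, and Lemma~\ref{lem-easy} would
give $r<1$. Choose $j_k$ with $\|f^{j_k}(u_k)\|\leq2\delta_k$, and put
\[
y_k:=\delta_k^{-1}f^{j_k}(u_k)\enspace .
\]
Then $y_k\in D$ and $\|y_k\|\leq2$. An inequality $f(x)\leq\lambda x$
persists when $x$ is replaced by $f(x)$ or by a positive multiple of
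$x$. So $y_k$ satisfies~\eqref{e-almost}, and so does $f^k(y_k)\in D$.
By Lemma~\ref{lem-compact}, a subsequence of $(f^k(y_k))$ converges, and
its limit $z$ satisfies
\[
z\in D\enspace,\qquad f(z)\leq z\enspace .
\]

Applying Lemma~\ref{lem-compact} to the constant sequence $z$, we find
$k_1<k_2<\cdots$ such that $f^{k_i}(z)$ converges to some $v\in D$.
The orbit of $z$ is nonincreasing, so
\[
f^{k_{i+1}}(z)\leq f\big(f^{k_i}(z)\big)\leq f^{k_i}(z)\enspace .
\]
In the limit, $v\leq f(v)\leq v$. Thus $f(v)=v$, and $v\neq0$ because
$v\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Lemma~\ref{lem-easy} and Theorem~\ref{th-super} give~\eqref{e-cw}.
Suppose that $\rho_C(f)<r:=r_C(f)$. Then $r>0$, and there are $m\geq1$ and
$0<c<r^m$ such that $\nu(f^m(A))\leq c\,\nu(A)$ for all bounded
$A\subset C$. Hence $\nu(f^{jm}(B))\leq c^j\nu(B)$ for all $j\geq1$, which
implies~\eqref{e-K}. By Theorem~\ref{th-eigen}, $r$ belongs to the set
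in~\eqref{e-max}. Finally, if $f(v)=\mu v$ with $v\in C\setminus\{0\}$ and
$\mu\geq0$, then $\mu=\lim_k\|f^k(v)\|^{1/k}\leq r$.
\end{proof}

The same argument covers the case $\nu_C(f)<\cw_C(f)$, which is treated
separately in~\cite[Th.~7.4]{AGN}, as well as maps with a compact
iterate.

\begin{corollary}\label{cor-final}
The equality~\eqref{e-max} holds if $\nu_C(f)<\cw_C(f)$. It also holds if
$r_C(f)>0$ and some iterate of $f$ is compact.
\end{corollary}
\begin{proof}
In the first case, $\rho_C(f)\leq\nu_C(f)<\cw_C(f)=r_C(f)$
by~\eqref{e-cw}. In the second, $\rho_C(f)=0<r_C(f)$.
\end{proof}

\begin{remark}
It is conjectured in~\cite[Remark~5.2]{AGN} that, for continuous
homogeneous order-preserving maps on cones that are sup-semilattices,
$r_C(f)$ is an eigenvalue whenever $\rho_C(f)<r_C(f)$. The corresponding
question for maps with a compact iterate, on general cones, is discussed
in~\cite[\S1]{Thi14}. Theorem~\ref{th-main} answers both questions
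positively for normal cones with non-empty interior, with no lattice
assumption. We make no claim about other cones.
\end{remark}

\begin{thebibliography}{LLNW18}

\bibitem[AGN11]{AGN}
M.~Akian, S.~Gaubert, and R.~Nussbaum.
A Collatz-Wielandt characterization of the spectral radius of
order-preserving homogeneous maps on cones.
arXiv:1112.5968, 2011. Statement numbers refer to the revised version.

\bibitem[GV12]{GV}
S.~Gaubert and G.~Vigeral.
A maximin characterisation of the escape rate of non-expansive mappings
in metrically convex spaces.
\emph{Math. Proc. Cambridge Philos. Soc.}, 152:341--363, 2012.

\bibitem[Kra64]{Kra}
M.~A. Krasnosel'ski\u{\i}.
\emph{Positive solutions of operator equations}.
Noordhoff, Groningen, 1964.

\bibitem[LLNW18]{LLNW}
B.~Lemmens, B.~Lins, R.~Nussbaum, and M.~Wortel.
Denjoy-Wolff theorems for Hilbert's and Thompson's metric spaces.
\emph{J. Anal. Math.}, 134:671--718, 2018. arXiv:1410.1056.

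\bibitem[LN12]{LN}
B.~Lemmens and R.~Nussbaum.
\emph{Nonlinear Perron-Frobenius theory}.
Cambridge Tracts in Mathematics 189. Cambridge University Press, 2012.

\bibitem[MPN02]{MPN02}
J.~Mallet-Paret and R.~D. Nussbaum.
Eigenvalues for a class of homogeneous cone maps arising from max-plus
operators.
\emph{Discrete Contin. Dyn. Syst.}, 8(3):519--562, 2002.

\bibitem[MPN10]{MPN10}
J.~Mallet-Paret and R.~D. Nussbaum.
Generalizing the Krein-Rutman theorem, measures of noncompactness and the
fixed point index.
\emph{J. Fixed Point Theory Appl.}, 7:103--143, 2010.

\bibitem[Nus85]{Nus85}
R.~D. Nussbaum.
\emph{The fixed point index and some applications}.
Presses de l'Universit\'e de Montr\'eal, 1985.

\bibitem[Nus86]{Nus86}
R.~D. Nussbaum.
Convexity and log convexity for the spectral radius.
\emph{Linear Algebra Appl.}, 73:59--122, 1986.

\bibitem[Thi13]{Thi13}
H.~R. Thieme.
Eigenvectors and eigenfunctionals of homogeneous order-preserving maps.
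arXiv:1302.3905, 2013.

\bibitem[Thi14]{Thi14}
H.~R. Thieme.
Comparison of spectral radii and Collatz-Wielandt numbers for homogeneous
maps, and other applications of the monotone companion norm on ordered
normed vector spaces.
arXiv:1406.6657, 2014.

\bibitem[Thi24]{Thi24}
H.~R. Thieme.
\emph{Discrete-time dynamics of structured populations and homogeneous
order-preserving operators}.
Mathematical Surveys and Monographs 281. American Mathematical Society, 2024.

\bibitem[ZZ26]{ZZ}
L.~Zhang and X.-Q. Zhao.
The Collatz-Wielandt spectral theory for order-preserving homogeneous
systems with nonlocal dispersal.
arXiv:2612.02914, 2026.

\end{thebibliography}
\end{document}
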